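\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amsfonts,fullpage}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Rooted $K_t$-Minors in Large Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A \emph{$K_t$-minor rooted} at $t$ given vertices is a collection of $t$ disjoint connected subgraphs, one through each of these vertices, with an edge between any two. We determine asymptotically the connectivity that forces such a minor, for every choice of roots, in all sufficiently large graphs. It is $(\frac32+o(1))t$. More precisely: (1) Connectivity $\frac32t+O(\sqrt t)$ suffices. (2) There are arbitrarily large graphs of connectivity $\frac32t-O(t/\sqrt{\log t})$ in which some $t$ vertices root no $K_t$-minor. Planarity is thus not the decisive obstruction for large $t$, in contrast with the case $t=4$.
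\end{abstract}

\maketitle

\section{Introduction}

Let $x_1,\dots,x_t$ be distinct vertices of a graph\footnote{Graphs are finite and simple. For a vertex set $Y$, we write $N(Y)$ for the set of vertices outside $Y$ with a neighbour in $Y$, and $N[Y]:=Y\cup N(Y)$. Two subgraphs are \emph{adjacent} if an edge joins them.} $G$. A \emph{$K_t$-minor rooted} at $x_1,\dots,x_t$ is a family of $t$ disjoint, pairwise adjacent, connected subgraphs of $G$, called \emph{branch sets}, such that the $i$-th contains $x_i$. Fabila-Monroy and Wood \cite{FW} characterised the graphs with no rooted $K_4$-minor. In particular, four vertices of a 4-connected graph root a $K_4$-minor unless the graph is planar with the four on one face. No characterisation is known for $t\geq5$, although Dvo\v{r}\'ak \cite{Dvorak} recently found the extremal function for $t=5$.

Small dense random graphs show that connectivity of order $t\sqrt{\log t}$ is needed to force even an unrooted $K_t$-minor \cite{Kostochka,Thomason}. These examples have bounded order for each $t$, which leads to the question:

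\medskip{\it How highly connected must a large graph be for any $t$ of its vertices to root a $K_t$-minor?}

\medskip Let $f(t)$ be the least $k$ such that, in every sufficiently large $k$-connected graph, every $t$ vertices root a $K_t$-minor. The result of Fabila-Monroy and Wood gives $f(4)=6$. Adding $t-4$ dominating vertices to a 5-connected plane graph with a face of size four gives $f(t)\geq t+2$. One might expect equality, since the unrooted problem behaves this way. Norin and Thomas announced that every large $t$-connected graph with no $K_t$-minor can be made planar by deleting $t-5$ vertices (see \cite{Norin}); proofs for $t=6$ and $t=7$ are in \cite{KNTW} and \cite{Seven}.

Upper bounds on $f(t)$ have come from an argument of Robertson and Seymour \cite{RS13}, by which a $t$-connected graph with a $K_{2t}$-minor has all rooted $K_t$-minors. With a theorem of B\"ohme, Kawarabayashi, Maharry and Mohar \cite{BKMM} this gives $f(t)\leq 31t$, and with the announced theorem of Norin and Thomas it gives $f(t)\leq 2t+1$.

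Theorem~\ref{thm:Main} shows that the truth is neither $t$ nor $2t$:
$$f(t)=\bigl(\tfrac32+o(1)\bigr)t.$$
The constant comes from graphs shaped like a ring. Section~\ref{sec:Ring} treats graphs that contain a ring. Sections~\ref{sec:Reductions} and~\ref{sec:Segments} prepare the proof that every large highly connected graph contains one, and Section~\ref{sec:Obstructions} gives the matching construction. Our rings are dense relatives of the unavoidable minors of Oporowski, Oxley and Thomas \cite{OOT} and of the generalised wheels of Geelen and Joeris \cite{GJ}. The use of long linear decompositions follows \cite{BKMM,KNTW}, and sliding tokens along them follows Fr\"ohlich, Kawarabayashi, M\"uller, Pott and Wollan \cite{FKMPW}, who studied linkages in graphs of bounded tree-width.

\section{Background}

A \emph{separation} of $G$ is a pair $(X,X')$ with $X\cup X'=V(G)$ and no edge between $X\setminus X'$ and $X'\setminus X$. Its \emph{separator} is $X\cap X'$, and its \emph{order} is $|X\cap X'|$. We write $(X_1,X_1')\leq(X_2,X_2')$ if $X_1\subseteq X_2$ and $X_1'\supseteq X_2'$. An \emph{$A\Omega$-path} meets $A$ only in its first vertex and $\Omega$ only in its last.

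\begin{lemma}[Perfect \cite{Perfect}]\label{lem:perfect}
Suppose that there are $q$ disjoint $A\Omega$-paths, and let $\mathcal Q$ be any set of at most $q$ disjoint $A\Omega$-paths. Then there are $q$ disjoint $A\Omega$-paths whose last vertices include those of $\mathcal Q$.
\end{lemma}

\begin{lemma}[Mader \cite{Mader}]\label{lem:mader}
Every graph of average degree at least $4q$ has a $(q+1)$-connected subgraph.
\end{lemma}

\begin{lemma}[Thomas and Wollan \cite{TW}]\label{lem:linked}
In a $10$-connected graph, any three disjoint pairs of vertices can be joined by disjoint paths.
\end{lemma}

Graphs with no $K_h$-minor have bounded degeneracy \cite{Kostochka,Thomason}. Repeated use of the separator theorem of Alon, Seymour and Thomas \cite{AST}, as in Lipton and Tarjan \cite{LT}, gives the following.

\begin{lemma}\label{lem:separator}
For all $h$ and $\varepsilon>0$ there is $b$ such that every graph $G$ with no $K_h$-minor has a set $S$ of at most $\varepsilon|V(G)|$ vertices for which every component of $G-S$ has at most $b$ vertices.
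\end{lemma}

We use the standard terminology for walls \cite{KTW}. A wall $W$ is \emph{flat} in a graph $G$ if there are a separation $(X,X')$ of $G$ and a set $Z\subseteq X'\setminus X$ with these properties:
\begin{itemize}
\item $V(W)\subseteq X'$, and $X\cap X'$ lies on the outer cycle of $W$ and contains its four corners.
\item Each component of $G[Z]$, called a \emph{cell}, has at most three neighbours.
\item After making the neighbourhood of each cell a clique, $G[X'\setminus Z]$ can be drawn in a disc with $X\cap X'$ on the boundary, in the order of the outer cycle.
\end{itemize}
In a flat wall, opposite corners cannot be joined by two disjoint paths in $G[X']$. A standard consequence is that a cycle of $W$ far from the outer cycle separates, in $G$, the vertices of $W$ inside it from those outside it. The Grid Theorem and the Flat Wall Theorem combine as follows.

\begin{lemma}[\cite{RS13,KTW}]\label{lem:flat}
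For every $h$ there is $\alpha$, and for all $h,m$ there is $w$, such that every graph $G$ with no $K_h$-minor and tree-width at least $w$ has a set $A$ of at most $\alpha$ vertices and an $m$-wall that is flat in $G-A$.
\end{lemma}

Finally, place labelled \emph{tokens} on distinct vertices of a connected graph. Unoccupied vertices are \emph{holes}, and a \emph{slide} moves a token to an adjacent hole. It is well known that the set of occupied vertices can be changed into any other set of the same size. A \emph{corridor} of a tree is a path whose vertices all have degree at most 2 in the tree. The next lemma is a crude form of results of Kornhauser, Miller and Spirakis \cite{KMS}.

\begin{lemma}\label{lem:slide}
Let $T$ be a tree whose corridors have at most $\lambda$ vertices. If there are at least $2\lambda+5$ holes, then slides transform any placement of the tokens into any other.
\end{lemma}

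\begin{proof}
Move the tokens onto a connected set. It suffices to exchange two adjacent tokens $\sigma,\tau$ while returning all others to their places. Slides are reversible, so it suffices to reach a position in which one of $\sigma,\tau$ is on a vertex $z$, the other is on a neighbour of $z$, and two further neighbours of $z$ are holes.

The branches at $\tau$ that do not contain $\sigma$ are \emph{ahead}. By symmetry, assume that they contain at least $\lambda+3$ holes. If two of them contain holes, then bring these holes next to $\tau$, and we are done. Otherwise bring a hole next to $\tau$, and advance $\tau$ and then $\sigma$ by one step. This transfers one hole from ahead to behind. Repeat. After at least one and at most $\lambda+1$ advances, $\tau$ is on a vertex $z$ of degree at least 3. Advance twice more, so that $\sigma$ is on a neighbour $z'$ of $z$. The component of $T-z'$ containing $z$ now has at least three holes. Move them to $z$ and two of its neighbours. Then slide $\sigma$ to $z$ and $\tau$ to $z'$.
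\end{proof}

\section{The Ring Case}\label{sec:Ring}

For $r\geq1$, an \emph{$(r,j)$-ring of length $n$} in $G$ consists of a set $J$ of $j$ vertices, called \emph{hubs}, and disjoint connected subgraphs $B_{i,s}$ of $G-J$, for $1\leq i\leq r$ and $s\in\mathbb Z_n$. We require $B_{i,s}$ to be adjacent to $B_{i,s+1}$, to $B_{i',s}$ for all $i'\neq i$, and to every hub. The connected subgraph induced by $\bigcup_iB_{i,s}$ is \emph{layer} $s$. A \emph{$(0,j)$-ring of length $n$} consists of a set $J$ of $j$ hubs and $n$ disjoint connected subgraphs of $G-J$, again called layers, each adjacent to every hub.

\begin{theorem}\label{thm:ring}
Let $G$ be a $t$-connected graph containing an $(r,j)$-ring of length $(t^3+1)(t+4)$, where $2r+j\geq\frac32t$. Then every set $R$ of $t$ vertices of $G$ roots a $K_t$-minor.
\end{theorem}

\begin{proof}
We first reserve some layers. Choose sets $Z_1,\dots,Z_t$ of $t$ vertices each, with all $t^2$ vertices in distinct layers. For each $Z_a$ take $t$ disjoint $RZ_a$-paths. Truncate each path as soon as it has met $t$ layers. Together the resulting paths meet at most $t^3$ layers, so they avoid $m:=t+4$ consecutive layers, say $1,\dots,m$. Let $G^*$ be obtained from $G$ by deleting these $m$ layers.

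For $1\leq i\leq r$, choose a vertex $a_i$ of $B_{i,0}$ adjacent to $B_{i,1}$, and a vertex $b_i$ of $B_{i,m+1}$ adjacent to $B_{i,m}$. Let $W_i$ be an $a_ib_i$-path in $G^*$ that uses only vertices of the subgraphs $B_{i,s}$. Let $\Omega$ consist of $J$ and all the $a_i$ and $b_i$.

We claim that $G^*$ has $t$ disjoint $R\Omega$-paths. Let $C\subseteq V(G^*)$ with $|C|<t$, and call a layer \emph{clean} if it avoids $C$. For some $a$, all layers meeting $Z_a$ are clean. One of the truncated paths for $Z_a$ avoids $C$. It ends in $Z_a$ or meets $t$ layers, so it meets a clean layer $L$, which lies in $G^*$. Either $L$ meets $\Omega$, or the ring gives $2r+j\geq t$ disjoint connected subgraphs of $G^*$, each adjacent to $L$ and meeting $\Omega$. One of these avoids $C$. So $C$ does not separate $R$ from $\Omega$, and the claim follows from Menger's Theorem.

Choose $t$ disjoint $R\Omega$-paths in $G^*$ with as few edges outside $W_1\cup\dots\cup W_r$ as possible. Suppose that none of them ends at $a_i$, but some of them meet $W_i$. Let $v$ be the first vertex of $W_i$, starting from $a_i$, that lies on one of them, say $P$. Since $P$ can be redirected from $v$ to $a_i$, minimality implies that $P$ follows $W_i$ from $v$ to $b_i$. So $W_i$ meets only $P$. By symmetry, each $W_i$ has one of three types:
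\begin{enumerate}
\item both $a_i$ and $b_i$ are ends of paths;
\item $W_i$ meets exactly one path, which ends at $a_i$ or $b_i$;
\item $W_i$ meets no path.
\end{enumerate}
Let $r_1,r_2,r_3$ count these types, and say $j_1$ paths end in $J$. Thus $2r_1+r_2+j_1=t$.

We grow the paths into branch sets. Add each $W_i$ of type (2) to the path it meets. Add $B_{i,1}$ to the set containing $a_i$, and $B_{i,m}$ to the set containing $b_i$, where such sets exist. Call a set \emph{one-sided} if it contains no hub and meets only one of layers 1 and $m$. There are $2r_1$ such sets. Any one of them can be repaired by giving it an unused hub, or by giving it $B_{i,1}\cup W_i\cup B_{i,m}$ for some $W_i$ of type (3). Repair as many as possible. If any one-sided sets remain, their number is
$$2r_1-r_3-(j-j_1)=t-r+r_1-j\leq\tfrac32t-r-j\leq r.$$
Let $I$ index the subgraphs $B_{i,1}$ in the remaining one-sided sets, and let $I'$ index the subgraphs $B_{i,m}$ in them. So $|I|+|I'|\leq r$.

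Two sets are already adjacent unless both contain hubs, or they are one-sided and on opposite sides. Suppose that $I$ and $I'$ are both non-empty. For $i\in I$, extend the set containing $B_{i,1}$ through $B_{i,2},\dots,B_{i,m-2}$. Since $|I|+|I'|\leq r$, the sets with $i\in I\cap I'$ can step, within layer $m-2$, to distinct indices outside $I\cup I'$. Then extend all one-sided sets into layer $m-1$, where they become pairwise adjacent.

Whether or not this step was needed, each of layers $2,\dots,t+1$ still contains an unused connected subgraph adjacent to all hubs. Give one of these to each set that contains a hub. Now all $t$ sets are pairwise adjacent.
\end{proof}

\section{Reductions}\label{sec:Reductions}

In this section and the next, fix $k>4900$ and $n\geq3$, and put $\ell:=\lceil2\sqrt k\rceil$. A \emph{counterexample} is a $k$-connected graph with no $(r,j)$-ring of length $n$ such that $2r+j\geq k-34\ell$. We aim to show that counterexamples have bounded order. A \emph{constant} depends only on $k$ and $n$.

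A counterexample $G$ has no $K_{kn}$-minor, since such a minor contains a $(k,0)$-ring. By the pigeonhole principle, it also satisfies:
\begin{itemize}
\item[(H)] For every $S\subseteq V(G)$, any family of disjoint connected subgraphs of $G-S$, each with at least $k-34\ell$ neighbours in $S$, has fewer than $2^{|S|}n$ members.
\end{itemize}

A \emph{patch} is a non-empty connected vertex set $Y$ with $|N(Y)|\leq|Y|/k^2$.

\begin{lemma}\label{lem:patch}
There is a constant $b$ such that every counterexample $G$ with more than $2b$ vertices has at least $|V(G)|/2b$ disjoint patches, each with at most $b$ vertices.
\end{lemma}

\begin{proof}
Let $\delta$ be a constant such that every minor of $G$ is $\delta$-degenerate. Put $c:=\delta(\delta+2^\delta n+1)$. Apply Lemma~\ref{lem:separator} with $\varepsilon:=1/(2k^2c+2)$ to obtain $b$ and $S$. Then $G-S$ has at least two components, so each has at least $k$ neighbours.

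Consider the components in turn. Whenever one has two neighbours that are currently non-adjacent, contract it into one of them. This yields a minor of $G$ with vertex set $S$. That minor has at most $\delta|S|$ edges and at most $2^\delta|S|$ non-empty cliques. So at most $\delta|S|$ components were contracted, and the neighbourhood of every other component is one of these cliques. No $n$ components have the same neighbourhood, as they would form a ring. Hence there are at most $(\delta+2^\delta n)|S|$ components.

Contracting each component $Y$ of $G-S$ to a vertex now shows that $\sum_Y|N(Y)|\leq c|S|$. Thus the components that are not patches cover at most $k^2c|S|$ vertices. The patches cover at least half of $V(G)$.
\end{proof}

Fix a counterexample $G$ and a family of patches as in Lemma~\ref{lem:patch}. From now on ``patch'' means a member of this family. A \emph{terminal} is a vertex in $N_G[Y]$ for some patch $Y$. Let $G'$ be a minimal induced subgraph of $G$ that contains all terminals and satisfies:
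\begin{itemize}
\item[(T)] No set of fewer than $k$ vertices separates two terminals.
\end{itemize}
Neighbourhoods are now taken in $G'$. This does not change $N(Y)$ for a patch $Y$.

\begin{lemma}\label{lem:tw}
The tree-width of $G'$ is less than some constant $w$.
\end{lemma}

\begin{proof}
Otherwise Lemma~\ref{lem:flat} gives a set $A$ of at most $\alpha$ vertices and a wall $W$, as large as we wish, that is flat in $G'-A$. Here $\alpha$ is a constant.

Put $s:=k+2b+4$. A \emph{nest} consists of a vertex $x$ of $W$ and disjoint concentric cycles $C_1,\dots,C_s$ of $W$ around $x$, with $C_1$ innermost. Choose $2^\alpha n+2b\alpha+k\alpha+2$ nests that bound disjoint discs and are far from the outer cycle. Choose them so that each cycle meets more than $k$ horizontal paths of $W$, and is joined to the corners by four disjoint paths in $W$.

For a given nest, let $I_i$ be the component of $G'-A-C_i$ containing $x$. By flatness, $I_i$ contains no vertex of $W$ outside $C_i$. Hence $I_i\cup C_i\subseteq I_{i+1}$. Call $I_s$ the \emph{region} of the nest. Distinct nests have disjoint regions. Discard a nest if its region
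\begin{enumerate}
\item has at least $k-12$ neighbours in $A$, or
\item meets $N[Y]$ for a patch $Y$ that meets $A$, or
\item is adjacent to a vertex of $A$ that is adjacent to at most $k$ regions.
\end{enumerate}
By (H), and since $|N[Y]|\leq2b$, at least two nests survive.

We claim that $I_k$ contains a terminal for each surviving nest. If not, then by the minimality of $G'$, some set $S$ with $|S|<k$ separates two terminals in $G'-x$. All horizontal paths avoiding $S\cup\{x\}$ lie in one component $H$ of $G'-x-S$, since some vertical path avoids $S\cup\{x\}$. Choose $i\leq k$ such that $C_i$ avoids $S$. Then $C_i\subseteq H$. Likewise, every other region that avoids $S$ lies in $H$. Since (3) fails, every vertex of $A$ adjacent to $I_i$ lies in $H$ or $S$. So all neighbours of $I_i$ lie in $H$ or $S$. One of the two terminals lies in a component $H'\neq H$ of $G'-x-S$. This terminal is not in $I_i$, so $H'$ is disjoint from and not adjacent to $I_i$. In particular, $H'$ is not adjacent to $x$. Thus $S$ separates the two terminals in $G'$, contradicting (T).

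Fix a surviving nest, and a patch $Y$ such that $N[Y]$ meets $I_k$. Since (2) fails, $N[Y]\setminus A$ is connected. It has at most $2b$ vertices, so it lies in $I_{k+2b}$. If it meets no cell, then it induces a planar graph on at most $2|Y|$ vertices. Then some vertex of $Y$ has at most 12 neighbours outside $A$, and (1) holds, a contradiction.

So some cell $Z_0$ contains a terminal in $I_{k+2b}$. If $Z_0\not\subseteq I_{k+2b+3}$, then $Z_0$ meets four cycles of the nest. As it has at most three neighbours outside $A$, it contains one of these cycles. This is impossible, because four disjoint paths join that cycle to the corners, which are not in $Z_0$. Hence $N[Z_0]\subseteq I_s\cup A$. The other surviving nest gives a terminal outside $N[Z_0]$. By (T), $Z_0$ has at least $k-3$ neighbours in $A$. Again (1) holds, a contradiction.
\end{proof}

A \emph{chain of length $N$} is a sequence of separations $(X_0,X_0')\leq\dots\leq(X_N,X_N')$ of $G'$, with separators $S_0,\dots,S_N$, such that each set $(X_{a-1}'\cap X_a)\setminus(S_{a-1}\cup S_a)$ contains a patch. It is \emph{linked} if all the $S_a$ have the same size $p$, and there are $p$ disjoint $S_0S_N$-paths.

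\begin{lemma}\label{lem:chain}
For every $N$, if $G$ is sufficiently large, then $G'$ has a linked chain of length $N$ with separators of size at most $w$, and with a patch outside $X_N$.
\end{lemma}

\begin{proof}
Take a rooted tree-decomposition of $G'$ with bags of size at most $w$. For a node $x$, let $X_x'$ be the union of the bags at $x$ and its descendants, and let $X_x$ be the union of the other bags. Let $\nu(x)$ count the patches in $X_x'\setminus X_x$. At most $w$ of these meet the bag at $x$, and each of the others is counted at a child of $x$. By (T) and (H), at most $2^wn$ children have $\nu>0$. So if $\nu(x)>w$, then some child $x'$ has $\nu(x')\geq(\nu(x)-w)/2^wn$.

Descend from the root in this way. As $|V(G)|$ grows, $\nu$ takes arbitrarily many values on the resulting path. Choose nodes on it whose values differ pairwise by more than $w$. Each separator meets at most $w$ patches, so the separations $(X_x,X_x')$ at these nodes form a long chain.

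We show by induction on $p$ that a sufficiently long chain of separations of order at most $p$ yields a linked chain of length $N+1$. Split it into groups of $N+2$ consecutive separations. Suppose that for some group, no separation of order less than $p$ lies between its first and last members (inclusive). Then this group is linked, by Menger's Theorem. Otherwise choose such a separation for each group. These form a long chain, and induction applies. Finally, discard the last separation.
\end{proof}

\section{Segments}\label{sec:Segments}

Take a chain as in Lemma~\ref{lem:chain}, and fix indices $a<c$. Put $J_0:=S_a\cap S_c$. Choose a patch $Y$ in $(X_a'\cap X_c)\setminus(S_a\cup S_c)$. The \emph{segment} $M$ is the component of $G'[X_a'\cap X_c]-J_0$ containing $Y$. Let $U:=S_a\cap V(M)$ and $U':=S_c\cap V(M)$. Let $J_M$ be the set of vertices in $J_0$ with a neighbour in $M$. Vertices of $M$ outside $U\cup U'$ are \emph{inner}; all their neighbours lie in $V(M)\cup J_M$. Since some patch lies outside $X_N$, property (T) gives:
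\begin{itemize}
\item[($*$)] Every set of inner vertices that meets $N[Y]$ has at least $k$ neighbours.
\end{itemize}

A \emph{linkage} is a family $(P_i:i\in U)$ of disjoint paths in $M$, called \emph{wires}, where $P_i$ joins $i$ to $U'$. Since the chain is linked, $|U|=|U'|$ and a linkage exists. A \emph{bridge} is a path whose internal vertices lie in $M$ but on no wire. Define a graph $\Gamma^+$ on $U\cup J_M$ as follows. Two vertices $i,i'\in U$ are adjacent if, for \emph{some} linkage, a bridge joins $P_i$ to $P_{i'}$. Vertices $i\in U$ and $v\in J_M$ are adjacent if, for some linkage, a bridge joins $P_i$ to $v$. Let $\Gamma:=\Gamma^+[U]$.

The next lemma is the core of the proof. Choosing paths so that a part of their complement is maximal, as in its second step, is an old device; see \cite{DLXY,TLH} for recent uses in edge counting.

\begin{lemma}\label{lem:segment}
If $|J_M|<k-9\ell$, then $\Gamma$ contains a tree $T$ whose corridors have at most $8\ell+3$ vertices, such that
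$$2|V(T)|+|N_{\Gamma^+}(V(T))\cap J_M|\geq k-\ell.$$
\end{lemma}

\begin{proof}
By ($*$), $U\neq\emptyset$. Since $M$ is connected, so is $\Gamma$.

\smallskip\emph{Step 1: Clusters.} Let $B$ be the set of vertices of degree at least 3 in $\Gamma$. Each component of $\Gamma-B$ is a path or a cycle. Partition each one with at least $4\ell$ vertices into at least four subpaths, each with between $\ell$ and $2\ell$ vertices. The edges between these subpaths are \emph{cut edges}. The vertex sets of the components left after deleting all cut edges are \emph{clusters}.

Cut edges are pairwise disjoint and join distinct clusters. Their ends have degree 2 in $\Gamma$ and lie in no triangle. A cluster $K$ contains at most $2|K|/\ell$ ends of cut edges.

\smallskip\emph{Step 2: Choosing the linkage.} Given a linkage, call the components of $M-\bigcup_iV(P_i)$ \emph{pieces}. Let $D$ be the set of vertices in pieces that are adjacent to wires from two different clusters. Choose the linkage with $|D|$ maximum. The wires adjacent to a piece form a clique in $\Gamma$. So each piece in $D$ is adjacent to exactly two wires $P_i,P_{i'}$, where $ii'$ is a cut edge. The \emph{strip} of $ii'$ consists of $P_i$, $P_{i'}$ and all such pieces. Distinct strips are disjoint.

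For a cluster $K$, let $M_K$ be the subgraph induced by the wires $P_i$ with $i\in K$ and the pieces adjacent to no other wires. The sets $V(M_K)$ and $D$ partition $V(M)$. Let $K'$ be the set of ends in $U'$ of the wires in $M_K$. Let $Z_K$ be the set of vertices of $M_K$ with a neighbour in $M-V(M_K)$. Each vertex of $Z_K$ lies on a wire $P_i$ with $i$ an end of a cut edge.

Every family of $|K|$ disjoint $KK'$-paths in $M_K$ contains $Z_K$. Indeed, suppose that such a family avoids $z\in Z_K$, and use it to replace the wires in $M_K$. From any vertex of $M_K$ we can walk within $M_K$ to a new wire. So for each vertex of $D\cup\{z\}$, the new piece containing it is adjacent to wires from two clusters. This contradicts the maximality of $|D|$.

Let $j_K$ be the number of vertices of $J_M$ with a neighbour in $M_K$. In Steps 3--5 we derive a contradiction from the assumption that
\begin{equation}\label{eq:small}
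2|K|+j_K\leq k-\ell\qquad\text{for every cluster }K.
\end{equation}

\smallskip\emph{Step 3: Counting in a cluster.} Fix $K$ and put $d:=|K|$. Consider the separations $(X,X')$ of $M_K$ of order $d$ with $K\subseteq X$ and $K'\subseteq X'$. By submodularity they form a lattice under $\leq$. By Step 2 and Menger's Theorem, every vertex of $Z_K$ lies in the separator of one of them.

Take a maximal increasing sequence in this lattice, with separators $C_0=K,C_1,\dots,C_m=K'$. Every $z\in Z_K$ lies in some $C_s$. Otherwise $z$ lies strictly between two consecutive members $\sigma\leq\sigma'$. If $\rho$ has $z$ in its separator, then $(\rho\vee\sigma)\wedge\sigma'$ lies strictly between $\sigma$ and $\sigma'$, contrary to maximality.

Let $V_s$ be the set of vertices between $C_{s-1}$ and $C_s$, inclusive. Then $V_1,\dots,V_m$ is a path-decomposition of $M_K$ with $V_s\cap V_{s+1}=C_s$. Each $C_s$ has one vertex on each wire of $M_K$. Hence
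\begin{equation}\label{eq:bag}
|V_s\cap Z_K|\leq4d/\ell.
\end{equation}
The set $V_s\setminus(C_{s-1}\cup C_s)$ consists of inner vertices and has at most $2d+j_K<k$ neighbours. By ($*$) it avoids $Y$. Put
$$Y_K:=Y\cap V(M_K),\qquad Y_K^*:=Y\cap Z_K,\qquad R_K:=N(Y)\cap V(M_K),\qquad Q_K:=Y_K^*\cup R_K.$$

Let $v\in Y_K\setminus Z_K$. The separators containing $v$ are $C_e,\dots,C_g$ for some $1\leq e\leq g<m$. Let
$$O_v:=(V_e\cup\dots\cup V_{g+1})\setminus(C_{e-1}\cup C_{g+1}).$$
The set $(O_v\cap Y)\setminus Z_K$ contains $v$. Apart from at most $j_K$ vertices of $J_M$, its neighbours lie in $C_{e-1}\cup C_{g+1}\cup(O_v\cap Q_K)$. By ($*$) and \eqref{eq:small}, $|O_v\cap Q_K|\geq\ell$. On the other hand, if $x\in V_s\cap O_v$ then $v\in C_{s-1}\cup C_s$. So each $x$ lies in at most $2d$ of the sets $O_v$. Thus $|Y_K\setminus Z_K|\leq2d|Q_K|/\ell$. Since $2d+\ell\leq k$,
\begin{equation}\label{eq:size}
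|Y_K|+|R_K|\leq\frac k\ell\,|Q_K|.
\end{equation}

Now count the pairs $(z,x)$ with $z\in Y_K^*$ and $zx\in E(M_K)$. Note that $x\in Y_K\cup R_K$. Let $s(v)$ be the least $s$ with $v\in V_s$. If $s(x)<s(z)$ then $x\in C_{s(z)-1}$, which gives at most $d$ pairs for each $z$. Otherwise $z\in V_{s(x)}$, which gives at most $4d/\ell$ pairs for each $x$, by \eqref{eq:bag}. By \eqref{eq:size} and since $\ell^2\geq4k$, there are at most $2d|Q_K|$ pairs in all.

Each vertex of $Y_K^*$ has at least $k-j_K\geq2d+\ell$ neighbours in $M$. Therefore the number of edges between $Y_K^*$ and $M-V(M_K)$ is at least
\begin{equation}\label{eq:out}
(2d+\ell)|Y_K^*|-2d|Q_K|\geq\ell|Y_K^*|-k|R_K|.
\end{equation}

\smallskip\emph{Step 4: A dense subgraph of a strip.} Put $Y^*:=(Y\cap D)\cup\bigcup_KY_K^*$ and $R:=N(Y)\cap V(M)$. Let $H$ be the graph on $Y^*\cup R$ formed by the edges of $M$ that have an end in $Y$ and lie in no $M_K$. Let $\mu:=|V(H)|$. Summing \eqref{eq:size} gives $|Y|\leq k\mu/\ell$. As $Y$ is a patch, $|R|\leq\mu/k\ell$.

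Each vertex of $Y\cap D$ has degree at least $k-|J_M|\geq\ell$ in $H$. With \eqref{eq:out}, the degree sum of $H$ is at least
$$\ell|Y^*|-k|R|=\ell\mu-(\ell+k)|R|\geq(\ell-1)\mu\geq44\mu.$$
By Lemma~\ref{lem:mader}, $H$ has a 12-connected subgraph $L$. Every edge of $H$ has both ends in one strip. So $V(L)$ lies in the strip of a single cut edge $ii'$.

\smallskip\emph{Step 5: Rerouting through $L$.} Let $I_0\subseteq\{i,i'\}$ index the wires that meet $L$ in at least two vertices. Delete from $L$ the at most two vertices that lie on other wires. Then $L$ is still 10-connected.

Call a set $I$ with $I_0\subseteq I\subseteq U$ \emph{usable} if there are $2|I|$ disjoint paths in $M$ from $L$ to the ends of the wires indexed by $I$, each meeting $L$ only in its first vertex and avoiding all other wires. Clearly $I_0$ is usable.

Let $I$ be usable with $|I|\leq2$. Let $\Omega$ consist of the ends of the wires indexed by $I$ and all vertices of the other wires. Thus $U\cup U'\subseteq\Omega$. Since $V(L)\subseteq N[Y]$ and $|J_M|+4<k$, property ($*$) shows that no four vertices separate $L$ from $\Omega$ in $M$. By Menger's Theorem and Lemma~\ref{lem:perfect}, there are five disjoint $V(L)\Omega$-paths, of which $2|I|$ end at the ends of the wires indexed by $I$. The other $5-2|I|$ paths \emph{land} on wires $P_g$ with $g\notin I$. We make two observations.

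First, if two paths land on $P_g$, then $I\cup\{g\}$ is usable: extend them along $P_g$ in opposite directions.

Second, if a path lands on $P_g$, then $g$ is adjacent in $\Gamma$ to every $h\in I$. To see this, let $y\in V(L)$ be the first vertex of that path. Let $y'$ be a vertex of $L$ that is not on any of the five paths, and is adjacent to the first vertex of the path leading to $h$. By Lemma~\ref{lem:linked}, disjoint paths in $L$ join $y$ to $y'$ and join the two paths belonging to each index in $I$. We obtain a linkage with a bridge between $P_g$ and the wire starting at $h$.

Start with $I=I_0$. If $I=\emptyset$, then $L$ lies in one piece of the strip, so all five paths land on $P_i$ or $P_{i'}$. Hence $\{i\}$ or $\{i'\}$ is usable. If $I=\{i\}$, then three paths land on wires indexed by the two neighbours of $i$. Hence $\{i,g\}$ is usable for some neighbour $g$ of $i$. The case $I=\{i'\}$ is symmetric. So in all cases some edge of $\Gamma$ incident to $i$ or $i'$ is usable. For this edge, the one path that lands gives a triangle in $\Gamma$ containing $i$ or $i'$. This contradicts Step 1.

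\smallskip\emph{Step 6: The tree.} Thus \eqref{eq:small} fails for some cluster $K$. Each of the $j_K$ vertices is adjacent to $K$ in $\Gamma^+$, so it remains to find a spanning tree of $\Gamma[K]$ with short corridors.

Since $j_K<k-9\ell$, we have $|K|>4\ell$. Hence $K$ meets $B$, and every vertex of $\Gamma[K]$ is within distance $4\ell$ of $B\cap K$. Choose a maximal set $B'\subseteq B\cap K$ of vertices at pairwise distance at least 3 in $\Gamma[K]$. Take a breadth-first spanning forest of $\Gamma[K]$ with root set $B'$, and extend it to a spanning tree $T$. The forest has depth at most $4\ell+2$ and contains every edge incident to $B'$. So a corridor of $T$ avoids $B'$, and contains the parent of each of its internal vertices. Following parents from any vertex of the corridor, we reach one of its ends within $4\ell+1$ steps. So it has at most $8\ell+3$ vertices.
\end{proof}

\section{Obstructions}\label{sec:Obstructions}

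The loss in Theorem~\ref{thm:ring} arose when two roots blocked the same path $W_i$. We now build graphs in which this cannot be avoided.

Let $t$ be large and put $s:=\lfloor t/2\rfloor$. With high probability, the random graph on $4t$ vertices with edge probability $\frac12$ is $\lceil\frac32t\rceil$-connected and has no $K_m$-minor, for some $m=O(t/\sqrt{\log t})$; see Bollob\'as, Catlin and Erd\H{o}s \cite{BCE}. Let $F$ and $F'$ be disjoint copies of such a graph. Let $r$ be the largest integer with
$$2r<t+s-2m-2.$$
Thus $2r=\frac32t-O(t/\sqrt{\log t})$ and $r\geq t-s$.

For $N\geq r$, construct $G_N$ as follows. Choose distinct vertices $p_1,\dots,p_r,v_{1-r},\dots,v_0$ in $F$, and distinct vertices $q_1,\dots,q_r,v_{N+1},\dots,v_{N+r}$ in $F'$. Add new vertices $v_1,\dots,v_N$. Join $v_a$ to $v_c$ whenever $0<|a-c|\leq r$ and at least one of them is new. Finally add the matching $p_1q_1,\dots,p_rq_r$. The roots are $p_1,\dots,p_s,q_1,\dots,q_{t-s}$.

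\begin{lemma}\label{lem:obstruction}
The graph $G_N$ is $2r$-connected, and has no $K_t$-minor rooted at these $t$ vertices.
\end{lemma}

\begin{proof}
The graphs $F$ and $F'$ are $2r$-connected. They are joined by $2r$ disjoint paths: the matching edges, and one path for each residue class of indices modulo $r$. Each new vertex has $2r$ otherwise disjoint paths to $F\cup F'$, with $r$ in each direction. So $G_N$ is $2r$-connected.

Suppose that there is a rooted $K_t$-minor. Let $G^-$ be $G_N$ without the matching. Discard the at most $r-s$ branch sets that contain some $p_i$ with $i>s$. For $i\leq s$, the vertices $p_i$ and $q_i$ lie in different branch sets. So the remaining sets are connected in $G^-$. They are also pairwise adjacent in $G^-$, except possibly for the pairs rooted at $p_i$ and $q_i$.

Call a set \emph{left} or \emph{right} according to whether its root is in $F$ or $F'$. Fewer than $m$ left sets lie inside $F$, since they form a complete minor in $F$. Likewise, fewer than $m$ right sets lie inside $F'$. Discard these too. At least $t-r+s-2m$ sets remain.

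Put $V_a:=\{v_a,\dots,v_{a+r}\}$. Then $V(F),V_{1-r},\dots,V_N,V(F')$ is a path-decomposition of $G^-$. Each left set meets a non-empty initial segment of $V_{1-r},\dots,V_N$, and each right set meets a non-empty final segment. Let $a\leq N$ be maximum such that $V_a$ meets every left set. If $a=N$, then $V_a$ meets every right set. Otherwise some left set meets no bag after $V_a$. All but at most one of the right sets are adjacent to it in $G^-$, and hence meet $V_a$. In both cases $t-r+s-2m-1\leq|V_a|=r+1$. This contradicts the choice of $r$.
\end{proof}

\section{Main Theorem}

We first assemble the segments into a ring.

\begin{theorem}\label{thm:unavoidable}
For all $k$ and $n\geq3$, every sufficiently large $k$-connected graph contains an $(r,j)$-ring of length $n$ with $2r+j\geq k-70\sqrt k$.
\end{theorem}

\begin{proof}
For $k\leq4900$ a $(0,0)$-ring will do. Otherwise $34\ell\leq70\sqrt k$, so it suffices to obtain a contradiction from a sufficiently large counterexample $G$.

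Take a long linked chain in $G'$ from Lemma~\ref{lem:chain}. Label the vertices of each separator by the $p\leq w$ disjoint paths through the chain. For each pair $a<c$, consider the segment defined in Section~\ref{sec:Segments}. Record, in terms of labels, the sets $J_0$, $U$ and $J_M$, the graph $\Gamma^+$, and the set of permutations of $U$ induced by linkages. The number of possible records is bounded by a constant. By Ramsey's Theorem, after passing to a long subchain, all pairs have the same record.

Thus any two separators intersect in the same set $J_0$. Let $M_a$ be the segment for the pair $(a-1,a)$. Let $U_a$ be the set of vertices of $S_a$ with labels in $U$. Consecutive segments $M_a$ and $M_{a+1}$ intersect in $U_a$, and other pairs of segments are disjoint. Each is connected and adjacent to every vertex of $J_M$. By (H), $|J_M|<k-34\ell$.

Let $T$ be the tree from Lemma~\ref{lem:segment}. Let $J:=N_{\Gamma^+}(V(T))\cap J_M$, and put
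$$j:=|J|,\qquad q:=16\ell+11,\qquad r:=\lfloor(k-\ell-j)/2\rfloor-q.$$
Then $|V(T)|\geq r+q$ and $2r+q+j\leq k$. Also $2r+j\geq k-33\ell-23\geq k-34\ell$, so $r\geq1$. We construct an $(r,j)$-ring of length $n$ with hub set $J$, which is the desired contradiction.

\smallskip\emph{Rows.} Each edge of $\Gamma^+$ is witnessed, in any segment, by a linkage and a bridge. Say this linkage induces the permutation $\pi$. Follow it by linkages inducing $\pi$ in the next $|U|!-1$ segments. The concatenated wires then induce the identity, and a bridge still witnesses the edge.

Do this for each edge of $\Gamma^+$ in turn, and add the interior of each bridge to one of the wires it meets. We obtain a \emph{row}: disjoint connected subgraphs $D_i$, for $i\in U$, which together with the vertices of $J_M$ realise all adjacencies of $\Gamma^+$. Separate consecutive rows by one further segment, carrying the labelled paths. So for any fixed $m$, the union $M^*$ of some consecutive segments $M_{a+1},\dots,M_c$ contains $m$ disjoint rows, with each $D_i$ adjacent to its successor in the next row. The first row contains $U_a$, and the last contains $U_c$.

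A sequence of slides on $\Gamma$, one per row, traces disjoint paths through the rows, one for each token. The number of slides used below is bounded by a constant, so we may take $m$ to be a sufficiently large constant.

\smallskip\emph{Outside paths.} Consider the $U_aU_c$-paths in $G'-J_M$ with no internal vertex in $M^*$. We claim that at least $k-|U|-|J_M|$ of them are disjoint. Let $C$ be a minimal set meeting them all. Choose $e$ with $a<e<c$. Every neighbour of $V(M^*)\setminus(U_a\cup U_c)$ lies in $U_a\cup U_c\cup J_M$. Hence $C\cup J_M\cup U_e$ separates the patch in $M_{a+1}$ from the patch in $M_c$. By (T), $|C|\geq k-|U|-|J_M|$. The claim follows from Menger's Theorem.

\smallskip\emph{Closing up.} Place $r$ \emph{main} tokens on $T$, and reserve $q$ further vertices of $T$ as holes. A \emph{return} is one of the following:
\begin{itemize}
\item a token placed on one of the other $|U|-r-q$ vertices of $\Gamma$;
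\item a vertex of $J_M\setminus J$;
\item one of the disjoint outside paths.
\end{itemize}
At least $k-j-r-q\geq r$ returns are available. Choose exactly $r$ of them. Split the rows into three long intervals, and use this placement at both ends of the middle interval.

In the last interval, we join the main tokens to distinct returns. While a return token remains, take a closest pair consisting of a main token and a return token. A shortest path between them in $\Gamma$ contains no other token. Slide the main token along it until the two are adjacent, join their traces, and remove both tokens. Next, for each return $v\in J_M\setminus J$, take a neighbour of $v$ in $\Gamma^+$ and slide the nearest main token to it. Join its trace to $v$, and remove it. Finally, slide the remaining main tokens to the labels of the ends in $U_c$ of the chosen outside paths, and join them to these paths. Do the same backwards in the first interval.

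In the middle interval we slide only within $T$, which has at least $q=2(8\ell+3)+5$ holes. By Lemma~\ref{lem:slide}, the tokens on $T$ can be rearranged at will. Perform $n$ \emph{rounds}. In each round, bring every two main tokens to adjacent vertices at some time, and bring every main token to a $\Gamma^+$-neighbour of every vertex of $J$ at some time. Then put the return tokens back in their places. Arrange the main tokens so that each is joined to the same return in the first and last intervals.

The traces and returns now form $r$ disjoint cycles in $G-J$, each passing through the $n$ rounds in order. Cut each cycle into $n$ paths, one containing each round. These paths are the subgraphs $B_{i,s}$ of an $(r,j)$-ring of length $n$.
\end{proof}

\begin{theorem}\label{thm:Main}
If $k-70\sqrt k\geq\frac32t$, then in every sufficiently large $k$-connected graph, every $t$ vertices root a $K_t$-minor. Moreover,
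$$\tfrac32t-O\bigl(t/\sqrt{\log t}\bigr)\;\leq\;f(t)\;\leq\;\tfrac32t+O\bigl(\sqrt t\bigr).$$
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:unavoidable} with $n=(t^3+1)(t+4)$, and then Theorem~\ref{thm:ring}. This proves the first statement and the upper bound. The lower bound follows from Lemma~\ref{lem:obstruction}, since the graphs $G_N$ are arbitrarily large.
\end{proof}

\section{Open Problems}

Theorem~\ref{thm:Main} does not give $f(t)$ exactly, and we do not know whether $f(t)-\frac32t$ is bounded. Even $f(5)$ is undetermined: Dvo\v{r}\'ak's theorem \cite{Dvorak} and the example in the introduction give $7\leq f(5)\leq8$. Also, our use of walls and Ramsey's Theorem makes ``sufficiently large'' very large indeed. We conjecture that for every $\varepsilon>0$ and all large $t$, a number of vertices polynomial in $t$ suffices at connectivity $(\frac32+\varepsilon)t$.

\end{document}
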